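# A CONVERSE TO THE DEGENERACY LOCUS FORMULAS ON AFFINE VARIETIES

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a smooth affine variety of dimension $d\ge 3$ over an algebraically closed field. We show that, for a rank condition of codimension $d$, the formula for the class of the degeneracy locus is the only constraint on that locus. A finite set is the degeneracy locus of some morphism if and only if it has the predicted class in the Chow group. In particular, degeneracy can be avoided exactly when the predicted class is zero. This holds for general, symmetric and skew-symmetric morphisms, for flagged bundles, for quivers of types A and D, and more generally for every normal conical orbit closure. The case of the zeros of a section is Murthy's splitting theorem.

## Introduction

A degeneracy locus formula can prove that degeneracy must occur: when its value is nonzero, the locus cannot be empty. This paper proves the converse on affine varieties, in the first dimension in which the question arises.

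We take as a model the loci studied by Lascoux and Pragacz [L-P]. Let $E\twoheadrightarrow F$ be a surjection of vector bundles of ranks $e$ and $f$ on $X$. A morphism $\varphi:E^*\to F$ is *symmetric* (resp. *skew-symmetric*) if its restriction to $F^*$ is. Let $D_r(\varphi)$ be the locus where $\varphi$ has rank at most $r$, and put $n=e-f$, $q=f-r$. In the symmetric case the expected codimension is $nq+q(q+1)/2$, and by [L-P] the locus is represented by

$$\sum_{I\subset (n)^q} Q_{(q,q-1,\dots,1)+I}(F)\cdot s_{C\widetilde I}(E-F). \tag{$*$}$$

Here $Q_J$ and $s_J$ are the Schur $Q$- and $S$-polynomials, and $C\widetilde I$ is the complement of the conjugate of $I$ in $(q)^n$.

Suppose that $X$ is smooth and affine, and that its dimension equals the expected codimension and is at least 3. We prove that *there is a symmetric morphism of rank greater than $r$ at every point if and only if $(*)$ vanishes in the Chow group $A_0(X)$.*

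The proof works for a large class of degeneracy conditions. Let $G$ be a connected linear algebraic group and $V$ a finite-dimensional $G$-module. Call a closed subvariety $Z\subset V$ *admissible* if it is a cone, is the closure of a $G$-orbit, and is nonsingular in codimension one. A principal $G$-bundle $\xi$ on $X$ gives associated bundles $\mathcal Z\subset\mathcal V$. A section $s$ of $\mathcal V$ has the degeneracy scheme $D(s)=s^{-1}(\mathcal Z)$. Its expected class $[Z](\xi)$ is the Gysin pull-back of $[\mathcal Z]$ by the zero section, that is, the Thom polynomial of $Z$ evaluated on $\xi$.

**Theorem.** *Let $X$ be a smooth affine variety of dimension $d\ge3$ over an algebraically closed field, and let $Z$ be admissible of codimension $d$. A finite reduced subscheme $D\subset X$, possibly empty, equals $D(s)$ for some section $s$ of $\mathcal V$ if and only if*
$$[D]=[Z](\xi)\quad\text{in } A_0(X).$$

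This gives converses to the Giambelli–Thom–Porteous formula and to the formulas of Józefiak–Lascoux–Pragacz [J-L-P], Harris–Tu [H-T], Lascoux–Pragacz [L-P], Fulton [F2] and Buch–Fulton [B-F].

If $\dim X<\operatorname{codim}Z$, a general section misses $\mathcal Z$. The obstruction that appears in the theorem is purely algebraic. Over $\mathbb C$, the space $V\setminus Z$ is $(2d-2)$-connected and $X$ has the homotopy type of a complex of dimension at most $d$. So a continuous section missing $\mathcal Z$ always exists.

For $Z=\{0\}$ the theorem is due to Murthy [Mu]; see also [M-M] and [Kr]. Murthy also treated surjections from a trivial bundle. These two cases have been carried further by motivic methods [Mo], [A-B-H], [A-O-S-S]. In both of them $V\setminus Z$ is a homogeneous space, and a section missing $\mathcal Z$ is a reduction of structure group. For most rank conditions $V\setminus Z$ consists of several orbits, and such a section gives no reduction. We know of no published converse for these conditions.

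We use Murthy's theorem on complete intersections as an input, and we borrow several ideas from the same circle. Homotopies whose zero locus is finite over $X$ go back to Mohan Kumar, Nori, Mandal and Sridharan [MK], [Ma], [M-S]. Substituting a partition of unity for the time parameter comes from Quillen's patching [Q]. Double structures on curves, as a way to correct a determinant, are due to Ferrand [Fe].

The paper has four sections.

Section 1 fixes notation, states the known results that we need, and lists admissible cones.

Section 2 contains two tools. The first produces sections of the smooth part of $\mathcal Z$ over affine curves. The second modifies a section of $\mathcal V$ along a suitably framed curve in $X\times\mathbb A^1$ without creating degeneracy elsewhere.

Section 3 constructs the framed curves, proves the theorem, and gives examples.

Section 4 treats normal varieties and the elimination of singularities of morphisms $X\to\mathbb A^p$. It also shows that the theorem fails if $Z$ has no dense orbit, or if $\dim X>\operatorname{codim}Z$. We make no claim for $d\le2$.

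## 1. Preliminaries: notation and known results

The ground field $k$ is algebraically closed, of any characteristic, and points are closed points. Until Section 4, $X$ is a smooth affine variety of dimension $d\ge3$ and $Z$ is admissible of codimension $d$. Principal bundles are locally trivial in the étale topology. We often omit pull-backs from the notation.

**(1.1)** Let $Z^o\subset Z^{sm}\subset Z$ be the dense orbit and the smooth locus, and let $\mathcal Z^o\subset\mathcal Z^{sm}$ be the associated bundles. On $\mathcal Z^{sm}$ there is an exact sequence
$$0\to\Theta\to\mathcal V\to N\to0,$$
where $\Theta$ is the relative tangent bundle over $X$ and $N$ is the normal bundle, of rank $d$.

Call a section $s$ *transversal* if $D(s)$ is finite and reduced. For $x\in D(s)$, the maximal ideal of $\mathcal Z$ at $s(x)$ is then generated by the $\dim V=\dim\mathcal Z$ local equations of $s(X)$. Hence $s(x)\in\mathcal Z^{sm}$, and $s$ induces an isomorphism
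$$N^*_{s(x)}\longrightarrow\mathfrak m_x/\mathfrak m_x^2. \tag{1.1.1}$$
All sections of $\mathcal V$ define the same Gysin map [F1, Chap. 6]. Therefore
$$[D(s)]=[Z](\xi)\quad\text{for every transversal } s. \tag{1.1.2}$$
Call $s$ *good* if it is transversal and $s(D(s))\subset\mathcal Z^o$.

**(1.2)** We shall use the following form of general position. Let $\mathcal E$ be a vector bundle on an affine scheme $Y$ of finite type, let $\mathfrak a$ be an ideal, and let $m\ge0$. There is a finite-dimensional space $L\subset\mathfrak a\,H^0(\mathcal E)$ which maps onto the $m$-jets of $\mathcal E$ at every point outside $V(\mathfrak a)$. To obtain it, multiply generators of $\mathfrak a\,H^0(\mathcal E)$ by the monomials of degree at most $m$ in coordinates on $Y$.

Let $W\subset Y\setminus V(\mathfrak a)$ be locally closed. Suppose we are given a constructible set of $m$-jets over $W$ whose fibres have codimension greater than $\dim W$. For any section $s$ and general $\eta\in L$, a dimension count shows that the jets of $s+\eta$ avoid this set.

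Here are three consequences.

(a) Good sections exist, and one may require $D(s)$ to miss a given finite set. Indeed, the 1-jets to be avoided on $X$ have codimension at least $d+1$.

(b) A line bundle on a smooth affine curve has a section with simple zeros and with prescribed nonzero values at finitely many points.

(c) Let $S\subset X$ be closed of dimension at most $d-2$, and let $x\notin S$. There is a smooth connected closed curve through $x$, with prescribed tangent line, which misses $S$. Take $d-1$ general functions with suitable 1-jets at $x$, and then the component through $x$ of their zero scheme.

**(1.3)** We need three facts about curves.

(a) Let $\mathcal E,\mathcal E'$ be bundles of the same rank on a one-dimensional affine scheme of finite type. Every isomorphism $\sigma:\det\mathcal E\to\det\mathcal E'$ is the determinant of an isomorphism $\mathcal E\to\mathcal E'$. The latter may be prescribed at finitely many points, compatibly with $\sigma$. Indeed, by Serre's theorem [Se] each bundle is the sum of its determinant and a trivial bundle, and elementary matrices at finitely many points lift to automorphisms of such a sum.

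(b) Let $C$ be a smooth connected affine curve and $\Sigma\subset C$ a finite set. The group $\operatorname{Pic}(C,\Sigma)$ of line bundles trivialized over $\Sigma$ is divisible. It is an extension of $\operatorname{Pic}C$, which is a quotient of the group of points of a Jacobian, by a quotient of $(k^*)^\Sigma$.

(c) Every principal $G$-bundle on such a curve reduces to a maximal torus $T$. It is generically trivial by [St] and [B-S], so it reduces to a Borel subgroup $B\supset T$ by the properness of $G/B$. It then reduces to $T$ because $C$ is affine.

**(1.4)** The following theorem is due to Murthy [Mu, Sect. 3]. The hypothesis on torsion made there always holds, by [Kr].

*Let $Y$ be an affine variety of dimension $d\ge2$ over $k$, and let $\Sigma$ be a nonempty finite set of smooth points. If $[\mathcal O_\Sigma]=0$ in $K_0(Y)$, then the ideal of $\Sigma$ is generated by $d$ elements.*

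For $Y=X$ the hypothesis holds whenever $[\Sigma]=0$ in $A_0(X)$. We also recall that $A_0(X)$ is torsion-free, by theorems of Roitman and Milne; see [Kr].

We shall use Murthy's theorem in the following form.

(1.4.1) *Suppose that $[\Sigma]=0$ in $A_0(X)$. Let $S\subset X\setminus\Sigma$ be closed in $X$, of dimension at most $d-2$. Then $\Sigma$ is the zero scheme of a regular function on a smooth closed curve $C\subset X$ which misses $S$. The curve may be disconnected.*

To see this, let $g_1,\dots,g_d$ generate the ideal of $\Sigma$. Define $C$ by the equations $g_i+h_ig_d=0$ for $i<d$, with the $h_i$ general. Outside $V(g_d)$ this scheme is a smooth curve missing $S$, by (1.2). Its scheme-theoretic intersection with $V(g_d)$ is $\Sigma$, so it is a smooth curve there too.

**(1.5)** The following cones are admissible.

(1.5.1) Consider the $f\times e$ matrices of rank at most $r<\min(e,f)$. Put $a=e-r$ and $b=f-r$. The codimension is $ab$, and the class for morphisms $E\to F$ is $s_{(a)^b}(F-E)$ [F1, Chap. 14].

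(1.5.2) Consider the cones of [L-P], for $q\ge1$ and $\operatorname{char}k\ne2$. Their codimension is $nq+q(q+1)/2$ in the symmetric case and $nq+q(q-1)/2$ in the skew-symmetric case. In the latter case we take $r$ even if $n=0$.

Here $G\subset GL_e$ is the stabilizer of the kernel of $k^e\to k^f$. A point of $V$ consists of a symmetric or skew-symmetric $f\times f$ block $A$ and an $n\times f$ block $B$. Its orbit is determined by the ranks of $A$ and of $B|_{\operatorname{Ker}A}$, so there are finitely many orbits.

The pairs $(R,\varphi)$ with $\dim R=r$ and $\operatorname{Im}\varphi\subset R$ form a vector bundle over a Grassmannian. It maps onto $Z$, and is an isomorphism over the locus of rank exactly $r$. Thus $Z$ is irreducible, has a dense orbit, and is smooth at the points of rank $r$. By the codimension formulas, the points of smaller rank have codimension at least two in $Z$.

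Replacing $G$ by $G\times\mathbb G_m$ allows forms with values in a line bundle.

(1.5.3) Matrix Schubert varieties [F2], and orbit closures of quivers of types A and D [L-M], [B-Z], are normal conical orbit closures.

## 2. Two constructions along curves

**Proposition 2.1.** *Let $C$ be a smooth connected affine curve with a morphism to $X$, and let $\Sigma\subset C$ be finite. For each $x\in\Sigma$, let $z_x$ be a point of the fibre of $\mathcal Z^o$ over $x$. Then there is an $X$-morphism $z:C\to\mathcal Z^{sm}$ with $z(x)=z_x$ for all $x\in\Sigma$, which maps the generic point into $\mathcal Z^o$.*

The proof is a strong approximation argument; compare [C-X] over number fields.

*Proof.* Let $T\subset G$ be a maximal torus. Let $U$ be the subgroup generated by the unipotent parts $U^\pm$ of two opposite Borel subgroups containing $T$. Then $U$ is closed and normal, and $G=TU$. The varieties $U^\pm$ are affine spaces, so a long enough product of them gives a surjective morphism $\mu:\mathbb A^M\to U$. Fix $z_0\in Z^o$. The morphism
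$$\pi:T\times\mathbb A^M\to Z^o,\qquad \pi(\theta,v)=\theta\,\mu(v)\,z_0,$$
is surjective.

Put $K=k((\tau))$. Let $\Lambda$ be the set of cocharacters $\lambda\in X_*(T)$ such that
$$\pi(\lambda(\tau),v)\in Z^{sm}(k[[\tau]])\quad\text{for some } v\in K^M.$$
We first record an observation.

(2.1.1) *If $\theta\in T(\overline K)$, $v\in\overline K^M$ and $\pi(\theta,v)\in Z^{sm}(k[[\tau]])$, then a positive multiple of $\operatorname{ord}\theta\in X_*(T)\otimes\mathbb Q$ belongs to $\Lambda$.*

Indeed, $\theta$ and $v$ are defined over a finite extension of $K$, which has the form $k((\tau'))$. Write $\theta=\varepsilon\lambda(\tau')$ with $\varepsilon\in T(k[[\tau']])$. Since $\varepsilon$ preserves $Z^{sm}(k[[\tau']])$, we have $\lambda\in\Lambda$.

*Step 1: $\Lambda$ spans $X_*(T)\otimes\mathbb Q$.* Let $\psi$ be a character of $T$ orthogonal to $\Lambda$. We must show that $\psi$ is trivial, and we may replace it by a power.

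Let $H$ be the stabilizer of $z_0$ and let $S=T\cap UH$, both with reduced structure. If $\lambda$ is a cocharacter of $S$, then $z_0=\pi(\lambda(\tau),v)$ for some $v\in\overline K^M$. By (2.1.1), $\psi$ is orthogonal to $\lambda$. So we may assume that $\psi$ is trivial on $S$.

The function $(\theta,v)\mapsto\psi(\theta)$ is now constant on the fibres of $\pi$. After passing to a further power, it is the pull-back of a rational function $h$ on $Z$ [Bo, AG 18.2].

Let $\Delta$ be a prime divisor of $Z^{sm}$. Choose an arc $\alpha\in Z^{sm}(k[[\tau]])$ transversal to $\Delta$ at a general point. Its generic point lies in $Z^o$, and $h$ is defined and invertible there. Write $\alpha=\pi(\theta,v)$ over $\overline K$. By (2.1.1),
$$\operatorname{ord}_\Delta h=\operatorname{ord}h(\alpha)=\operatorname{ord}\psi(\theta)=0.$$
Thus $h$ is a unit on $Z^{sm}$. Since $Z$ is nonsingular in codimension one, $h$ is a unit in the normalization of $k[Z]$. This is a nonnegatively graded domain whose part of degree zero is $k$. Hence $h$ is constant and $\psi$ is trivial.

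*Step 2: the torus part.* Choose $\lambda_1,\dots,\lambda_l\in\Lambda$ spanning $X_*(T)\otimes\mathbb Q$. By (1.3c), the pull-back of $\xi$ to $C$ is induced from a $T$-bundle $\xi_T$. For $x\in\Sigma$ write
$$z_x=[\beta_x,\mu(v_x)z_0],\qquad \beta_x\in(\xi_T)_x,\quad v_x\in k^M.$$

The pair $(\xi_T,(\beta_x))$ defines an element of $\operatorname{Pic}(C,\Sigma)\otimes X_*(T)$. By (1.3b) this element has the form $\sum L_i\otimes\lambda_i$. By (1.2b) the $L_i$ have sections $\sigma_i$ which equal 1 on $\Sigma$, have simple zeros, and have pairwise disjoint zero sets.

Let $R$ be the union of these zero sets and put $C'=C\setminus R$. The $\sigma_i$ define a section $\beta$ of $\xi_T$ over $C'$ with $\beta(x)=\beta_x$. Near a zero $y$ of $\sigma_i$ we have $\beta=\beta_y\lambda_i(\tau)$, where $\beta_y$ is a local section and $\tau$ is a local parameter.

*Step 3: the unipotent part.* For such a point $y$, consider the set
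$$\{v\in k((\tau))^M:\ \pi(\lambda_i(\tau),v)\in Z^{sm}(k[[\tau]])\}.$$
It is open in the $\tau$-adic topology, and it is nonempty because $\lambda_i\in\Lambda$.

Since $C$ is affine, the Chinese remainder theorem gives $v\in k[C']^M$ which lies in this set for every $y\in R$ and satisfies $v(x)=v_x$ on $\Sigma$. The section $z=[\beta,\mu(v)z_0]$ of $\mathcal Z^o$ over $C'$ then extends to a section of $\mathcal Z^{sm}$ over $C$, and it has the required values. ∎

Let $t$ be the coordinate on $\mathbb A^1$. Let $\Gamma\subset X\times\mathbb A^1$ be a one-dimensional closed subscheme with ideal $\mathcal I$. Denote its fibres at $t=0,1$ by $\Gamma_0,\Gamma_1\subset X$. A *framing* of $\Gamma$ is a pair consisting of an $X$-morphism $z:\Gamma\to\mathcal Z^{sm}$ and an isomorphism
$$\nu:z^*N^*\to\mathcal I/\mathcal I^2.$$

**Proposition 2.2.** *Let $s$ be a good section and $(\Gamma,z,\nu)$ a framed curve. Let $W$ be the image of $\Gamma$ in $X$. Assume that:*

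1. *$\Gamma$ is finite over $X$, the schemes $\Gamma_0$ and $\Gamma_1$ are finite and reduced, and $z(\Gamma_1)\subset\mathcal Z^o$;*
2. *$D(s)\cap W=\Gamma_0$;*
3. *at every $x\in\Gamma_0$ we have $z(x)=s(x)$, and the map $N^*_{s(x)}\to\mathfrak m_x/\mathfrak m_x^2$ induced by $\nu$ is (1.1.1).*

*Then there is a good section $s'$ with $D(s')=(D(s)\setminus\Gamma_0)\cup\Gamma_1$.*

*Proof.* Sections of $\mathcal V$ on $X\times\mathbb A^1$ are polynomials in $t$ with coefficients in $H^0(\mathcal V)$.

*Step 1: a homotopy inducing the framing.* Choose a section $\phi_1$ with $\phi_1|_\Gamma=z$. Pulling back the equations of $\mathcal Z$ gives a map $z^*N^*\to\mathcal I/\mathcal I^2$. Adding $\eta\in\mathcal I\mathcal V$ to $\phi_1$ changes this map by the image of $\eta$ under the surjection
$$\mathcal I\mathcal V\to z^*N\otimes\mathcal I/\mathcal I^2.$$
So we may assume that $\phi_1$ induces $\nu$.

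By (3), the 1-jet of $\phi_1(0)-s$ at $x\in\Gamma_0$ lies in $\Theta_{s(x)}\otimes\mathfrak m_x/\mathfrak m_x^2$. These finitely many jets lift to a section of $z^*\Theta\otimes\mathcal I/\mathcal I^2$, and then to $\mathcal I\mathcal V$. Subtracting this lift from $\phi_1$ changes neither $z$ nor $\nu$.

Now $\phi_1(0)-s$ vanishes to second order on $\Gamma_0$, so it is the value at $t=0$ of an element of $\mathcal I^2\mathcal V$. After subtracting that element, we have $\phi_1(0)=s$.

*Step 2: control over $W$.* By (1), the ideal $\mathcal I$ contains a polynomial $h$ which is monic in $t$. By (1.2), there is $w\in H^0(\mathcal V)$ missing $\mathcal Z$ over $W$. Let $L$ be a space as in (1.2) for the ideal $t\mathcal I^2$. Put
$$\phi=\phi_1+t^mh^2w+\eta.$$
Here $m$ exceeds the degrees in $t$ of $\phi_1$ and of all elements of $L$, and $\eta\in L$ is general.

The section $\phi$ still induces $(z,\nu)$ and satisfies $\phi(0)=s$. Its leading coefficient is $w$. Since $\dim(W\times\mathbb A^1)=2<d$, it misses $\mathcal Z$ on $W\times\mathbb A^1$ outside $\Gamma\cup\{t=0\}$.

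Because $Z$ is a cone, homogenizing $\phi$ shows that
$$\Delta=\phi^{-1}(\mathcal Z)\ \cup\ \bigl(w^{-1}(\mathcal Z)\times\{\infty\}\bigr)$$
is closed in $X\times\mathbb P^1$. By the preceding paragraph, the choice of $w$, and (2),
$$\Delta\cap(W\times\mathbb P^1)=\Gamma\quad\text{as sets}. \tag{2.2.1}$$

Let $\mathcal J$ be the ideal of $\phi^{-1}(\mathcal Z)$. Since $\nu$ is surjective, $\mathcal J+\mathcal I^2=\mathcal I$. By Nakayama's lemma, $\mathcal J=\mathcal I$ near $\Gamma$. Hence $\Gamma$ is open in $\Delta$, and $\Delta\setminus\Gamma$ is closed in $X\times\mathbb P^1$. Its image $B\subset X$ is therefore closed. By (2.2.1), $B$ is disjoint from the closed set $W$.

*Step 3: the new section.* Choose $\chi\in k[X]$ such that $\chi-1$ vanishes to second order along $W$ and $\chi$ vanishes to second order along $B$. Define
$$s'(x)=\phi(x,\chi(x)).$$

Suppose that $s'(x)\in\mathcal Z$, so that $(x,\chi(x))\in\Delta$. If this point lies on $\Gamma$, then $x\in W$, so $\chi(x)=1$ and $x\in\Gamma_1$. Otherwise $x\in B$, so $\chi(x)=0$ and $x\in D(s)\setminus\Gamma_0$.

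Conversely, at a point of $\Gamma_1$ the section $s'$ has the same 1-jet as $\phi(1)$, whose degeneracy scheme is locally $\Gamma_1$. A point of $D(s)\setminus\Gamma_0$ belongs to $B$, and there $s'$ has the same 1-jet as $s$. So all these points are reduced points of $D(s')$, with values in $\mathcal Z^o$. ∎

## 3. The main theorem

We now show that a principal divisor on a curve can be removed from a degeneracy locus, or added to it.

**Proposition 3.1.** *Let $C\subset X$ be a smooth connected closed curve. Let $g\in k[C]$ have a nonempty finite set $\Sigma$ of zeros, all simple. Let $s$ be a good section.*

*(i) If $D(s)\cap C=\Sigma$, there is a good section $s'$ with $D(s')=D(s)\setminus\Sigma$.*

*(ii) If $D(s)\cap C=\emptyset$, there is a good section $s'$ with $D(s')=D(s)\cup\Sigma$.*

*Proof.* We construct a curve to which Proposition 2.2 applies. Its main component joins $\Sigma$ to the empty set. The other components correct the determinant of its conormal bundle.

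*Step 1: the main component.* Put $u=t$ in case (i) and $u=1-t$ in case (ii). Let $\Gamma'\subset C\times\mathbb A^1$ be the curve
$$u^2-gu+g=0,$$
and let $\mathcal I'$ be its ideal in $X\times\mathbb A^1$. This curve is finite over $X$. Its fibre at $u=0$ is $\Sigma$, and its fibre at $u=1$ is empty. It is irreducible by Eisenstein's criterion at a point of $\Sigma$, and $t$ is not constant on it.

At a singular point of $\Gamma'$ we would have $dg=0$ and $g^2=4g$. The function $g$ has finitely many critical values, and $0$ is not one of them. After multiplying $g$ by a suitable constant, we may therefore assume that $\Gamma'$ is smooth.

By Proposition 2.1, there is an $X$-morphism $z:\Gamma'\to\mathcal Z^{sm}$ which takes the generic point and the fibre at $u=0$ into $\mathcal Z^o$. In case (i) we require $z=s$ on this fibre.

*Step 2: the determinant.* Consider the line bundle
$$\delta'=\mathcal{H}om\bigl(\det z^*N^*,\ \det\mathcal I'/\mathcal I'^2\bigr)$$
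on $\Gamma'$. At a point $x\in\Gamma'_0$ the fibre of $\mathcal I'/\mathcal I'^2$ is $\mathfrak m_x/\mathfrak m_x^2$. So the maps (1.1.1) trivialize $\delta'$ over $\Gamma'_0$. In case (ii), $\Gamma'_0$ is empty.

By (1.3b), the resulting element of $\operatorname{Pic}(\Gamma',\Gamma'_0)$ is a square. By (1.2b), the trivialization extends to a section $\sigma$ of $\delta'$ with
$$\operatorname{div}\sigma=2R,$$
where $R$ is reduced. We may also arrange that $t\ne0,1$ and $z\in\mathcal Z^o$ at every point of $R$.

*Step 3: the additional components.* Let $y=(x_y,t_y)\in R$. Then $x_y\notin D(s)$. This is clear in case (ii). In case (i), it holds because all points of $\Gamma'$ over $\Sigma$ have $t=0$.

Using (1.2c), choose successively smooth connected closed curves $C_y\subset X$ through the points $x_y$, and put $A_y=C_y\times\{t_y\}$. Since $d\ge3$, we can arrange that:

- $C_y$ misses $D(s)$;
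- $A_y$ meets $\Gamma'$ only at $y$, and their tangent lines there are distinct;
- the curves $A_y$ are pairwise disjoint.

By Proposition 2.1, we can extend $z$ over each $A_y$, keeping its value at $y$.

Fix $y$ and write $A=A_y$, with ideal $\mathcal I_A$. Let $\mathcal M$ be the line bundle on $A$ determined by
$$\det(\mathcal I_A/\mathcal I_A^2)\otimes\mathcal M(-y)\ \cong\ \det z^*N^*|_A. \tag{3.1.1}$$
By (1.2), there is a surjection $\mathcal I_A/\mathcal I_A^2\to\mathcal M$ whose kernel at $y$ is the annihilator of the tangent line of $\Gamma'$. Let $\mathcal J_y$ be the kernel of $\mathcal I_A\to\mathcal M$. It defines a double structure on $A$. Finally, let $\Gamma$ be the curve with ideal
$$\mathcal I=\mathcal I'\cap\bigcap_{y\in R}\mathcal J_y.$$

We describe $\Gamma$ near $y$. There are local parameters $v_1,v_2,w_1,\dots,w_{d-1}$ with
$$\mathcal I'=(v_2,w),\qquad \mathcal I_A=(v_1,w).$$
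The image of $v_1$ generates $\mathcal M$, and the image of $w_i$ equals that of $c_iv_1$ for some $c_i\in(v_2)$. Replace $w_i$ by $w_i-c_iv_1$. This preserves the two displayed descriptions and gives
$$\mathcal J_y=(v_1^2,w),\qquad \mathcal I=(v_1^2v_2,w). \tag{3.1.2}$$
At the other points of $A$, the ideal $\mathcal J_y$ also has the form $(v_1^2,w)$ in suitable parameters. So $\Gamma$ is a local complete intersection, and $\mathcal I/\mathcal I^2$ is locally free of rank $d$.

*Step 4: the framing.* The morphism $z$ is defined on $\Gamma_{\rm red}$. It extends to $\Gamma$, because $\Gamma$ is affine and $\mathcal Z^{sm}$ is smooth over $X$. Put
$$\delta=\mathcal{H}om\bigl(\det z^*N^*,\ \det\mathcal I/\mathcal I^2\bigr).$$
By (3.1.2), $\delta|_{\Gamma'}=\delta'(-2R)$. Hence $\sigma$ generates $\delta|_{\Gamma'}$.

On $A=A_y$, with $\mathcal J=\mathcal J_y$, there are exact sequences
$$0\to\mathcal M^{2}\to\mathcal J/\mathcal J\mathcal I_A\to\mathcal J/\mathcal I_A^2\to0,$$
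$$0\to\mathcal J/\mathcal I_A^2\to\mathcal I_A/\mathcal I_A^2\to\mathcal M\to0.$$
Together with (3.1.2), they give
$$\det(\mathcal I/\mathcal I^2)|_A\cong\det(\mathcal J/\mathcal J\mathcal I_A)(-y)\cong\det(\mathcal I_A/\mathcal I_A^2)\otimes\mathcal M(-y).$$
By (3.1.1), $\delta|_A$ is trivial. Choose a generator and rescale it to agree with $\sigma$ at $y$. The curve $A$ meets the rest of $\Gamma_{\rm red}$ only in the reduced point $y$. Therefore these generators glue to a generator of $\delta$ on $\Gamma_{\rm red}$, which lifts to a generator on $\Gamma$.

By (1.3a), this generator is the determinant of an isomorphism $\nu:z^*N^*\to\mathcal I/\mathcal I^2$ which agrees with (1.1.1) on $\Gamma_0$.

The curve $\Gamma$ is finite over $X$ and has the same fibres at $t=0,1$ as $\Gamma'$. Its image $C\cup\bigcup C_y$ meets $D(s)$ exactly in $\Gamma_0$. Proposition 2.2 now gives the required section. ∎

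**Theorem 3.2.** *A finite reduced subscheme $D\subset X$ is the degeneracy scheme of a section of $\mathcal V$ if and only if $[D]=[Z](\xi)$ in $A_0(X)$. The section can then be chosen good. In particular, $\mathcal V$ has a section missing $\mathcal Z$ if and only if $[Z](\xi)=0$.*

*Proof.* The condition is necessary by (1.1.2).

Suppose that it holds. By (1.2a), there is a good section $s$ whose degeneracy set $D_1$ is disjoint from $D$. Then $[D_1]=[D]$.

Choose $d$ general functions which vanish on $D_1$ and have independent differentials there. By (1.2), their zero scheme is a finite reduced set $D_1\sqcup D_2$ disjoint from $D$. Its class is zero, and so $[D\sqcup D_2]=0$ as well.

Apply (1.4.1) to $D\sqcup D_2$ with $S=D_1$. Then apply Proposition 3.1(ii) in turn to each component of the resulting curve which meets $D\sqcup D_2$. We obtain a good section with degeneracy set $D_1\sqcup D\sqcup D_2$.

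Next apply (1.4.1) to $D_1\sqcup D_2$ with $S=D$, and use Proposition 3.1(i) in the same way. The result is a good section with degeneracy set $D$. Either of these two steps is omitted if the set concerned is empty. ∎

If $A_0(X)=0$, every finite subset of $X$ is thus a degeneracy scheme, and degeneracy can always be avoided. This applies to every $X$ over $\overline{\mathbb F}_p$; see [Kr].

We now combine the theorem with (1.5) and [L-P, Theorem 3.6]. Write $\rho_q=(q,q-1,\dots,1)$.

**Corollary 3.3.** *In each of the following cases, a morphism of the stated kind with rank greater than $r$ at every point exists if and only if the displayed class vanishes in $A_0(X)$. In (ii)–(iv), $E\twoheadrightarrow F$ is a given surjection and $\operatorname{char}k\ne2$.*

*(i) Morphisms $E\to F$, where $r<\min(e,f)$ and $d=(e-r)(f-r)$:*
$$s_{(e-r)^{f-r}}(F-E).$$

*(ii) Symmetric morphisms $E^*\to F$, where $d=nq+q(q+1)/2$:*
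$$\sum_{I\subset(n)^q}Q_{\rho_q+I}(F)\,s_{C\widetilde I}(E-F).$$

*(iii) Skew-symmetric morphisms $E^*\to F$, where $r$ is even and $d=nq+q(q-1)/2$:*
$$\sum_{I\subset(n)^q}P_{\rho_{q-1}+I}(F)\,s_{C\widetilde I}(E-F).$$

*(iv) Skew-symmetric morphisms $E^*\to F$, where $r$ is odd, $n\ge1$ and $d=nq+q(q-1)/2$:*
$$\sum_{J\subset(n-1)^q}P_{\rho_q+J}(F)\,s_{C\widetilde J}(E-F).$$
*In (iv) the complement is taken in $(q)^{n-1}$.*

**Example 3.4.** (i) Let $X$ be a threefold, $\operatorname{char}k\neq 2$, and $f\ge2$. We have $Q_{2,1}(F)=4(c_1c_2-c_3)(F)$, and $A_0(X)$ is torsion-free. So $F^*$ carries a quadratic form of corank at most one everywhere if and only if $c_1(F)c_2(F)=c_3(F)$.

(ii) Let $d=q(q+1)/2$ and $\operatorname{char}k\ne2$, and suppose that $f-q-1$ is even and nonnegative. Then $F^*$ carries a symmetric form of corank less than $q$ everywhere if and only if it carries a skew-symmetric form with the same property. Indeed, the two obstructions are $Q_{\rho_q}(F)$ and $P_{\rho_q}(F)$, and $Q_{\rho_q}=2^qP_{\rho_q}$.

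## 4. Variations and limits

We first allow $X$ to be singular. By homotopy invariance of equivariant $K$-theory [T], the class of $\mathcal O_Z$ in $K_0^G(V)$ is that of a virtual $G$-module. Let $\kappa_Z(\xi)\in K_0(X)$ be the associated virtual bundle.

**Proposition 4.1.** *Let $X$ be a normal affine variety of dimension $d\ge3$, and let $Z$ be admissible of codimension $d$. A finite reduced subscheme $D$ of the smooth locus of $X$ is the degeneracy scheme of a section if and only if $[\mathcal O_D]=\kappa_Z(\xi)$ in $K_0(X)$.*

*Proof.* The pull-back of $[\mathcal O_{\mathcal Z}]$ by any section $s$ is $\kappa_Z(\xi)$. If $D(s)$ is finite, reduced and contained in the smooth locus, then $s$ is transversal, and this pull-back equals $[\mathcal O_{D(s)}]$. This replaces (1.1.2).

The singular locus of $X$ has dimension at most $d-2$. So the finite sets and curves chosen by general position in (1.2), (1.4.1) and Section 3 can all be taken disjoint from it. Murthy's theorem (1.4) applies with $K_0(X)$ in place of $A_0(X)$, and a finite complete intersection has class zero by the Koszul complex. The remaining arguments use smoothness only along these finite sets and curves. ∎

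Next we turn to Thom's original setting, in which the bundle morphism is the differential of a map. We pass from 1-forms to functions by the method of removal of singularities of Gromov and Eliashberg [G-E].

**Theorem 4.2.** *Assume that $\operatorname{char}k\ne2$. Let $a\ge2$ and $b\ge3$. Let $X$ be a smooth affine variety of dimension $d=ab$, and put $p=d-a+b$. There is a morphism $X\to\mathbb A^p$ whose differential has kernel of dimension less than $a$ at every point if and only if*
$$s_{(a)^b}(-T_X)=0\quad\text{in } A_0(X).$$

*Proof.* Put $r=d-a$. Call a $p$-tuple of 1-forms *nondegenerate* if it has rank greater than $r$ everywhere. By Corollary 3.3(i), the stated condition is equivalent to the existence of a nondegenerate tuple $(\theta_1,\dots,\theta_p)$. It remains to make all the forms exact.

Fix $j$. We show that, after adding exact forms to the other members, we can replace $\theta_j$ by an exact form and keep the tuple nondegenerate. Doing this for $j=1,\dots,p$ proves the theorem.

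Let $\mathfrak b$ be the ideal of $(r+1)$-minors of the forms $\theta_l$ with $l\ne j$, and let $W$ be its reduced zero set. On $W$ these forms have rank exactly $r$. Their common kernel $K$ is a bundle of rank $a$ on $W$, and $\theta_j|_K$ vanishes nowhere. The map
$$\mathfrak b\to K^*,\qquad h\mapsto dh|_K,$$
is $k[X]$-linear. Let $B\subset W$ be the support of its cokernel. If $B$ is empty, choose $h$ with $dh|_K=\theta_j|_K$ and replace $\theta_j$ by $dh$. By noetherian induction, it therefore suffices to make a nonempty $B$ strictly smaller.

Let $x\in B$. Choose a set $J$ of $r$ indices, not containing $j$, such that the $\theta_l$ with $l\in J\cup\{j\}$ are independent at $x$. Let $X'$ be the open set where these forms are independent, and let $\mathfrak a$ be the ideal of its complement. For each of the remaining $b-1$ indices $l$, replace $\theta_l$ by $\theta_l+dh_l$, with $h_l\in\mathfrak a^3$ general.

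The 1-jets of the forms do not change outside $X'$. Hence the tuple stays nondegenerate, and $B\setminus X'$ does not change.

On $X'$, take for $K$ the common kernel of the $\theta_l$ with $l\in J$. A point $y\in X'$ belongs to the new set $B$ exactly when two conditions hold:

- the $b-1$ sections $(\theta_l+dh_l)|_K$ vanish at $y$;
- their derivatives at $y$ all vanish along some nonzero $v\in K_y$.

For fixed $v$, these are $2a(b-1)$ independent affine-linear conditions on the 2-jets of the $h_l$. Here we use that, in characteristic different from 2, every symmetric form is a Hessian. Letting $v$ vary, we get a set of 2-jets of codimension at least
$$2a(b-1)-(a-1)=d+a(b-3)+1>d.$$
By (1.2), the new set $B$ does not meet $X'$. It is therefore strictly smaller than the old one. ∎

The next example shows that the dense orbit cannot be dropped from the hypotheses of Theorem 3.2.

**Example 4.3.** Let $k=\mathbb C$, and let $(C,o)$ be an elliptic curve defined over $\mathbb Q$. Let $(p_1,p_2,p_3,p_4)\in C^4$ be a point which is generic over $\mathbb Q$. Put
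$$A_1=\mathcal O(2o+p_4),\qquad A_2=\mathcal O(3o),\qquad V_i=H^0(A_i)^*.$$
Let $Z\subset V_1\oplus V_2$ be the union of the planes $(A_1^{-1}\oplus A_2^{-1})_c$, for $c\in C$. It is the cone over a smooth elliptic scroll and has codimension 3. It is stable under $\mathbb G_m$ acting with weights $1$ and $-1$ on the two summands.

Let $X=(C\setminus o)^3$ and $L=\mathcal O(p_1)\boxtimes\mathcal O(p_2)\boxtimes\mathcal O(p_3)$. For the $\mathbb G_m$-bundle $\xi$ defined by $L$, we have $\mathcal V=V_1\otimes L\oplus V_2\otimes L^{-1}$. A section missing $\mathcal Z$ would give a nowhere vanishing section of
$$H=(V_1/A_1^{-1})\otimes L\ \oplus\ (V_2/A_2^{-1})\otimes L^{-1}$$
on $X\times C$. With $\ell=c_1(L)$ and $\alpha_i=c_1(A_i)$, we find
$$c_4(H)=(\ell^2+\ell\alpha_1)(\ell^2-\ell\alpha_2)=\ell^3(\alpha_1-\alpha_2)=6[p_1,p_2,p_3,p_4]-6[p_1,p_2,p_3,o].$$
The class $[Z](\xi)$ is the push-forward of $c_4(H)$ to $X$, so it is zero.

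We show that $c_4(H)\ne0$ by Mumford's method [Mum]. Let $\omega$ be a nonzero regular 4-form on $C^4$ defined over $\mathbb Q$. Sending a complex point $y$ to $y^*\omega$ defines a homomorphism
$$A_0(C^4)\to\Omega^4_{\mathbb C/\mathbb Q}.$$
It respects rational equivalence because the trace of $\omega$ along a curve finite over $\mathbb P^1$ is a regular absolute form on $\mathbb P^1_{\mathbb C}$, and every such form comes from $\Omega^4_{\mathbb C/\mathbb Q}$. This homomorphism kills the points having a coordinate equal to $o$, so it factors through $A_0(X\times C)$. It does not kill the generic point $(p_1,p_2,p_3,p_4)$.

Thus every section of $\mathcal V$ meets $\mathcal Z$, although the Thom polynomial vanishes.

**Remark 4.4.** When $\dim X$ exceeds the codimension, the fundamental class is no longer the only obstruction. Let $X$ be smooth and affine of dimension $d\geq 3$, with a point $x$ such that $[x]\ne0$ in $A_0(X)$. By Serre's theorem, there is a bundle $F$ of rank $d$ with $[F]=d+[\mathcal O_x]$ in $K_0(X)$. Then
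$$c_{d-1}(F)=0,\qquad c_d(F)=\pm(d-1)!\,[x]\ne0.$$
So every morphism $\mathcal O^2\to F$ drops rank somewhere, although the expected class $c_{d-1}(F)$ is zero.

The class $c_d(F)$ belongs to Pragacz's ideal of polynomials universally supported on this degeneracy locus [P]. We do not know whether, for the loci of Corollary 3.3, the vanishing of all such polynomials suffices when $\dim X=\operatorname{codim}Z+1$. For $Z=\{0\}$ in characteristic zero it does, by [A-B-H].
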